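# A SHORT PROOF OF THE COMPARISON PRINCIPLE FOR GENERALIZED CAPUTO DERIVATIVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the comparison principle of Li and Liu for time fractional ODEs of order $\gamma\in(0,1)$, in which the functions are only continuous and the inequalities hold in the sense of distributions. We slide one bump function backward in time until the average of the difference of the two functions is largest, and we test the inequality there. The proof needs Fubini's theorem, one integration by parts, and the existence of a maximum on a compact interval. It uses no inversion of the derivative, no existence theory, no Grönwall or Kato inequality, and no resolvent kernel. The nonlinearity need not be monotone.

**1. Introduction.** Equations with a Caputo derivative in time are a standard model for power law memory [2]. Their *a priori* estimates often lead to a scalar differential inequality for an energy that is only known to be continuous. For a smooth function $v$ and $\gamma\in(0,1)$, the derivative is

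$$(1)\qquad D_c^\gamma v(t)=\int_0^t k(t-s)v'(s)\,ds,\qquad k(r):=\frac{r^{-\gamma}}{\Gamma(1-\gamma)}.$$

Li and Liu [9] used a convolution group to define $D_c^\gamma v$ as a distribution when $v'$ does not exist. The main application of their framework is the comparison principle [9, Theorem 4.10]. Suppose that $f(t,v)$ is continuous, and is locally Lipschitz and nondecreasing in $v$. If $v_1,v_2$ are continuous and

$$(2)\qquad D_c^\gamma v_1\le f(t,v_1),\qquad D_c^\gamma v_2=f(t,v_2),\qquad v_1(0)\le v_2(0),$$

with the first two relations understood for distributions, then $v_1\le v_2$ as long as both functions exist. The statement with all the inequalities in (2) and in the conclusion reversed also holds.

For differentiable functions, such results follow from the sign of $D_c^\gamma$ at an extremum; see Luchko [10], Ramírez and Vatsala [11], and Kopteva [7]. The difficulty in (2) is that $D_c^\gamma v_1$ need not have pointwise values.

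The proof in [9] meets this difficulty in three steps. It inverts $D_c^\gamma$ by Abel's integral, shows that the inversion preserves inequalities between distributions, and compares $v_1$ with solutions whose initial values are perturbed. The third step rests on Picard iteration. It can be replaced by the singular Grönwall inequality [6] for $(v_1-v_2)^+$, but the first two steps and the monotonicity of $f$ are then still needed.

Feng, Li, Liu and Xu [4, Theorem 2.2] removed the monotonicity. They prove a Kato inequality for the positive part by two regularizations and then use a Mittag–Leffler barrier. Feng, Li, Liu and Tang [3, Theorem 3.1] gave a shorter proof by convolving the inequality with a resolvent kernel, which relies on the complete positivity of Abel's kernel. Kutev and Rangelov [8, Theorem 2.1] pass directly to an inequality for $(v_1-v_2)^+$ and integrate it over a short interval. For distributional subsolutions, that passage again amounts to a Kato inequality.

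In this paper, we show that none of these tools is needed. If $w=v_1-v_2$ is nonpositive up to time $a$ and positive somewhere in $(a,b)$, we find a single test function $\varphi\ge0$, supported in $\{w>0\}$, such that

$$\langle D_c^\gamma w,\varphi\rangle\ge k(b-a)\langle w,\varphi\rangle>0.$$

Since $k(0+)=\infty$, this contradicts the Lipschitz condition when $b$ is close to $a$.

The theorem is not new, with or without monotonicity, and the ingredients have clear precedents. Identity (5) below is a weak form of Marchaud's formula [12], which was used for Caputo derivatives in [1]. Evaluating it at a maximum is the idea behind [10]. Mollification appears in [9, 4], and the final condition on $b-a$ is the one in [8]. Our contribution is to maximize over the translates of one fixed test function. The hypothesis is then used exactly once, and no regularization has to be removed afterwards.

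The paper is arranged as follows. In Section 2, we recall the definition and compute the action of $D_c^\gamma w$ on a test function. In Section 3, we construct the test function (Lemma 3.1) and prove the comparison principle (Theorem 3.2). These two sections are the whole proof, and they quote no result from fractional calculus. In Section 4, the same lemma gives strict comparison and a version for non-Lipschitz nonlinearities.

**2. The Caputo derivative of a continuous function.** In this section, we write the derivative in the form that we need. Fix $T\in(0,\infty]$ and $\gamma\in(0,1)$, and let $k$ be as in (1). For functions, $\langle w,\varphi\rangle$ means $\int w\varphi\,dt$. Every $w\in C[0,T)$ is extended by $w(t)=w(0)$ for $t<0$.

DEFINITION 2.1. *For $w\in C[0,T)$, the distribution $D_c^\gamma w$ is given by*

$$(3)\qquad \langle D_c^\gamma w,\varphi\rangle=-\int_0^T\varphi'(t)\int_0^t k(r)\big(w(t-r)-w(0)\big)\,dr\,dt,\qquad \varphi\in C_c^\infty(-\infty,T).$$

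*An inequality between distributions holds on $(0,T)$ if it holds upon pairing with every nonnegative $\varphi\in C_c^\infty(0,T)$.*

This is [9, Definition 3.4] written out. There, $D_c^\gamma w=D(\theta k)*\big(\theta(w-w(0))\big)$, where $\theta$ is the Heaviside function and $D$ is the distributional derivative. Moving $D$ onto $\varphi$ gives (3). The cutoff near $T$ used in [9] has no effect, because the inner integral involves $w$ only up to time $t$. Note that $D_c^\gamma$ is linear and vanishes on constants.

LEMMA 2.2. *Let $w\in C[0,T)$ and $\varphi\in C_c^\infty(-\infty,T)$, and set*

$$(4)\qquad m(r):=\int w(t)\varphi(t+r)\,dt,\qquad r\ge0.$$

*Then*

$$(5)\qquad \langle D_c^\gamma w,\varphi\rangle=\int_0^\infty\big(m(0)-m(r)\big)\,|k'(r)|\,dr.$$

*Proof.* The function $m$ is smooth, and it is constant for large $r$. Since $\int\varphi'=0$,

$$m'(r)=\int\big(w(t-r)-w(0)\big)\varphi'(t)\,dt.$$

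The integrand vanishes for $t\le r$, so Fubini's theorem turns (3) into $-\int_0^\infty k(r)m'(r)\,dr$. Integration by parts gives (5), because $k(r)(m(0)-m(r))$ is $O(r^{1-\gamma})$ at zero and $O(r^{-\gamma})$ at infinity. □

**3. The comparison principle.** In this section, we prove the main result. The integrand in (5) is nonnegative if no translate of $\varphi$ to the left gives $w$ a larger average. We arrange this by sliding.

LEMMA 3.1. *Let $0\le a<b<T$ and $w\in C[0,T)$. Suppose that $w\le0$ on $[0,a]$ and $0<\eta<\max_{[a,b]}w$. Then there is $\varphi\in C_c^\infty(a,b)$, with $\varphi\ge0$ and $\int\varphi=1$, such that $w>0$ on $\operatorname{supp}\varphi$ and*

$$(6)\qquad \langle w,\varphi\rangle>\eta,\qquad \langle D_c^\gamma w,\varphi\rangle\ge k(b-a)\langle w,\varphi\rangle.$$

*Proof.* By uniform continuity, there is $h>0$ such that $w$ oscillates by less than $\eta$ on every interval of length $h$ in $(-\infty,b]$. Take a test function $\rho\ge0$ with $\int\rho=1$, whose support has diameter at most $h$ and lies in the nonempty open set $\{t\in(a,b):w(t)>\eta\}$.

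The continuous function $m(r)=\int w(t)\rho(t+r)\,dt$ satisfies

$$m(0)>\eta,\qquad m(r)\le0\quad\text{for } r\ge b-a.$$

Hence it attains its maximum over $[0,\infty)$ at some $r_0$. Put $\varphi=\rho(\cdot+r_0)$, so that $\langle w,\varphi\rangle=m(r_0)>\eta$. Then $w>\eta$ at some point of $\operatorname{supp}\varphi$, and so $w>0$ on all of it by the choice of $h$. In particular, $\operatorname{supp}\varphi\subset(a,b)$.

The difference $m(r_0)-m(r_0+r)$ is nonnegative for all $r\ge0$, and it is at least $m(r_0)$ for $r\ge b-a$. By Lemma 2.2,

$$\langle D_c^\gamma w,\varphi\rangle=\int_0^\infty\big(m(r_0)-m(r_0+r)\big)|k'(r)|\,dr\ \ge\ m(r_0)\int_{b-a}^\infty|k'(r)|\,dr=k(b-a)\,m(r_0).\qquad\square$$

As usual, $f(t,v)$ is called locally Lipschitz in $v$ if it is Lipschitz in $v$, uniformly in $t$, on each compact subset of its domain.

THEOREM 3.2. *Let $I\subset\mathbb R$ be an interval, and let $f:[0,T)\times I\to\mathbb R$ be continuous and locally Lipschitz in the second variable. Suppose that $v_1,v_2:[0,T)\to I$ are continuous, that $v_1(0)\le v_2(0)$, and that*

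$$(7)\qquad D_c^\gamma v_1\le f(t,v_1),\qquad D_c^\gamma v_2\ge f(t,v_2)$$

*in the sense of distributions on $(0,T)$. Then $v_1\le v_2$ on $[0,T)$.*

*Proof.* Suppose that $w=v_1-v_2$ is positive somewhere, and let $a=\inf\{t:w(t)>0\}$. Then $w\le0$ on $[0,a]$, and $\max_{[a,b]}w>0$ for every $b\in(a,T)$.

Fix $T_1\in(a,T)$. By the Lipschitz condition, there is $L$ such that $|f(t,v_1)-f(t,v_2)|\le L|w|$ on $[0,T_1]$. Choose $b\in(a,T_1]$ with $k(b-a)>L$, and take $\varphi$ from Lemma 3.1 for any admissible $\eta$. Since $w>0$ on $\operatorname{supp}\varphi$,

$$k(b-a)\langle w,\varphi\rangle\le\langle D_c^\gamma w,\varphi\rangle\le\big\langle f(\cdot,v_1)-f(\cdot,v_2),\varphi\big\rangle\le L\langle w,\varphi\rangle.$$

This is impossible, because $\langle w,\varphi\rangle>0$. □

A continuous solution of $D_c^\gamma v=f(t,v)$ satisfies both inequalities in (7). Taking it as $v_2$ gives the first assertion of [9, Theorem 4.10], and taking it as $v_1$ gives the reversed assertion. Here $[0,T)$ is the common interval of existence; a right endpoint, if included, is covered by continuity.

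REMARK 1. *Under the exact hypotheses of [9], even the choice of $h$ can be omitted. There $f$ is nondecreasing in $v$, and the inequalities hold on $(-\infty,T)$ with $f(t,v_i)$ set to zero for $t<0$. Thus $D_c^\gamma w\le LM$ on $(-\infty,b)$, where $M=\max_{[0,b]}w$. Sliding any nonnegative $\rho\in C_c^\infty(a,b)$ with $\int\rho=1$ and $\langle w,\rho\rangle>M/2$ gives $k(b-a)M/2<LM$, which fails for $b$ close to $a$.*

REMARK 2. *The power form of $k$ is not needed. Theorem 3.2 holds, with the same proof, for every nonincreasing $k\in C^1(0,\infty)$ that is integrable near zero and has $k(0+)=\infty$ and $k(\infty)=0$. The boundary term at zero in Lemma 2.2 then vanishes because $rk(r)\le\int_0^rk\to0$.*

**4. Further applications of the lemma.** In this section, we record two more consequences of Lemma 3.1. Neither is needed above.

The first gives the strict inequality that is also part of [3, Theorem 3.1]. For the linear relaxation equation, the explicit bound is known from Vergara and Zacher [13].

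PROPOSITION 4.1. *In the setting of Theorem 3.2, put $d=v_2(0)-v_1(0)$. Let $b\in(0,T)$, and let $L\ge0$ satisfy $|f(t,v_1)-f(t,v_2)|\le L|v_1-v_2|$ on $[0,b]$. Then*

$$(8)\qquad v_2(t)-v_1(t)\ge\frac{d}{1+L\,\Gamma(1-\gamma)\,b^\gamma},\qquad 0\le t\le b.$$

*Proof.* Let $u=v_1-v_2+d$, so that $u(0)=0$. By Theorem 3.2, $|v_1-v_2|=d-u$, and hence $D_c^\gamma u\le L(d-u)$ on $(0,b)$. If $0<\eta<\max_{[0,b]}u$, then Lemma 3.1 with $a=0$ gives $\varphi$ such that

$$(k(b)+L)\,\eta<(k(b)+L)\langle u,\varphi\rangle\le Ld.$$

Therefore $\max_{[0,b]}u\le Ld/(k(b)+L)$, a bound which is trivial if the maximum is zero. This is (8). □

The second weakens the Lipschitz condition. The integral in (9) is the Osgood-type test that goes back to Gripenberg's work on uniqueness for Volterra equations [5].

PROPOSITION 4.2. *Theorem 3.2 remains true if the Lipschitz condition is replaced by $f(t,x)-f(t,y)\le\omega(x-y)$ for $x>y$, where $\omega:(0,\infty)\to(0,\infty)$ is nondecreasing and*

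$$(9)\qquad \int_0^1\Big(\frac{z}{\omega(z)}\Big)^{1/\gamma}\frac{dz}{z}=\infty.$$

*Proof.* Suppose that $w=v_1-v_2$ reaches the value $2^{-J}$ for some integer $J\ge1$. For $j\ge J$, let $t_j$ be the first time at which $w=2^{-j}$, so that $0<t_{j+1}<t_j$.

Apply Lemma 3.1 to $w-2^{-j-1}$ with $a=t_{j+1}$, $b=t_j$ and $\eta=2^{-j-2}$. On $\operatorname{supp}\varphi$ we have $0<w\le2^{-j}$, so (6) and (7) give

$$k(t_j-t_{j+1})\,2^{-j-2}\le\omega(2^{-j}).$$

Solving for $t_j-t_{j+1}$ and summing, we find

$$\sum_{j\ge J}\Big(\frac{2^{-j}}{\omega(2^{-j})}\Big)^{1/\gamma}\le\big(4\Gamma(1-\gamma)\big)^{1/\gamma}\,t_J<\infty.$$

The part of the integral in (9) over $[2^{-j},2^{1-j}]$ is at most $2^{1/\gamma}\log2$ times the $j$th term of this series. Hence the integral converges, a contradiction. □

## REFERENCES

[1] M. Allen, L. Caffarelli, and A. Vasseur, *A parabolic problem with a fractional time derivative*, Arch. Ration. Mech. Anal., 221 (2016), pp. 603–630.

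[2] K. Diethelm, *The Analysis of Fractional Differential Equations*, Lecture Notes in Math. 2004, Springer, 2010.

[3] Y. Feng, L. Li, J.-G. Liu, and T. Tang, *Some Grönwall inequalities for a class of discretizations of time fractional equations on nonuniform meshes*, arXiv:2401.02050, 2024.

[4] Y. Feng, L. Li, J.-G. Liu, and X. Xu, *A note on one-dimensional time fractional ODEs*, Appl. Math. Lett., 83 (2018), pp. 87–94; arXiv:1712.08956.

[5] G. Gripenberg, *Unique solutions of some Volterra integral equations*, Math. Scand., 48 (1981), pp. 59–67.

[6] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[7] N. Kopteva, *Maximum principle for time-fractional parabolic equations with a reaction coefficient of arbitrary sign*, arXiv:2202.10220, 2022.

[8] N. Kutev and T. Rangelov, *Nonlinear parabolic problem with time fractional derivative*, arXiv:2603.13534, 2026.

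[9] L. Li and J.-G. Liu, *A generalized definition of Caputo derivatives and its application to fractional ODEs*, SIAM J. Math. Anal., 50 (2018), pp. 2867–2900; arXiv:1612.05103.

[10] Y. Luchko, *Maximum principle for the generalized time-fractional diffusion equation*, J. Math. Anal. Appl., 351 (2009), pp. 218–223.

[11] J. D. Ramírez and A. S. Vatsala, *Generalized monotone iterative technique for Caputo fractional differential equation with periodic boundary condition via initial value problem*, Int. J. Differ. Equ., 2012, Article 842813.

[12] S. G. Samko, A. A. Kilbas, and O. I. Marichev, *Fractional Integrals and Derivatives: Theory and Applications*, Gordon and Breach, 1993.

[13] V. Vergara and R. Zacher, *Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods*, SIAM J. Math. Anal., 47 (2015), pp. 210–239.
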